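\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}\def\C{{\bf C}}\def\Z{{\bf Z}}\def\N{{\bf N}}\def\F{{\bf F}}
\def\Om{\Omega}\def\Sg{\Sigma}\def\ga{\gamma}\def\om{\omega}\def\var{\varepsilon}
\def\B{\mathcal B}
\def\hb{\hfill$\square$\medskip}
\newcommand{\st}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\title{Seifert conjecture in the even non-convex case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $H(p,q)$ be a $C^2$ Hamiltonian on $\R^{2n}$ which is even in $p$, even in $q$, and strictly convex in $p$ only. Suppose that its potential well is a ball. We prove that there are at least $n$ geometrically distinct brake orbits, provided no brake orbit has a nontrivial Jordan block at a root of unity. The potential need not be convex, no lower bound on indices is imposed, and the orbits may be degenerate. If the brake orbits are finite in number, then $n$ of them are symmetric and have pairwise incommensurable actions.
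\end{abstract}

\noindent{\bf Key words:} Brake orbit, Seifert conjecture, potential well, Goresky--Hingston product, Smith theory

\section{Introduction}

Write $x=(p,q)\in\R^{2n}$, let $J$ be the standard symplectic matrix, and put $N={\rm diag}(-I_n,I_n)$. For $H\in C^2(\R^{2n},\R)$ set $V(q)=H(0,q)$. We use the following conditions.

\begin{itemize}
\item[(H1)] $H_{pp}$ is positive definite and $H(Nx)=H(x)$.
\item[(H2)] $h$ is a regular value of $V$, and $\Om$ is a component of $\{V\le h\}$ homeomorphic to the closed $n$-ball.
\item[(H3)] $H(-x)=H(x)$ and $-\Om=\Om$.
\end{itemize}
The hypersurface $\Sg=\{H=h,\ q\in\Om\}$ is compact, but in general it is neither convex nor star-shaped. A {\it brake orbit} is a solution $z=(p,q)$ of
\begin{equation}
\dot z=JH'(z),\qquad z(t)\in\Sg,\qquad p(0)=p(\tau)=0,
\end{equation}
where $\tau>0$ is taken minimal. It satisfies $z(-t)=Nz(t)$, has period $2\tau$, and has two rest points $q(0)\ne q(\tau)$ on $\partial\Om$. Its {\it action} is $a=\int_0^\tau p\cdot\dot q\,dt>0$. It is {\it symmetric} if $z(\R)=-z(\R)$. Let $\tilde{\mathcal J}_b(\Sg)$ be the set of images of brake orbits.

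\st{Definition 1.1}{Let $\Pi_z$ be the linearized return map of $z$ on $T_{z(0)}\Sg/\R\dot z(0)$. We call $z$ parabolic if $\Pi_z$ has a Jordan block of size at least two whose eigenvalue is a root of unity.}

Our main result is as follows.

\st{Theorem 1.1}{Assume (H1)--(H3), and that no brake orbit on $\Sg$ is parabolic. Then
$$^{\#}\tilde{\mathcal J}_b(\Sg)\ge n.$$
More precisely, if $\tilde{\mathcal J}_b(\Sg)$ is finite, then it contains $n$ symmetric brake orbits whose actions have pairwise irrational ratios.}

\noindent{\bf Remark 1.1.} Orbits of any index and any nullity are allowed, including those with $\Pi_z=I$. The bound $n$ is attained by a harmonic oscillator with pairwise incommensurable frequencies, and by its pull-back under any odd diffeomorphism of $\R^n$.

\subsection{Seifert conjecture}

In 1948 H. Seifert \cite{Se} considered analytic Hamiltonians
\begin{equation}\label{nat}
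H(p,q)=\tfrac12G(q)p\cdot p+V(q)
\end{equation}
with $G(q)$ positive definite. He found one brake orbit under (H2) and suggested that there should be $n$. Theorem 1.1 applies to (\ref{nat}) whenever $G$ and $V$ are even.

\subsection{Some related results since 1948}

One brake orbit exists in any compact regular well, by work of S. Bolotin \cite{Bol}, H. Gluck and W. Ziller \cite{GZ}, and others. For even, reversible, strictly convex $\Sg$, Y. Long, D. Zhang and C. Zhu \cite{LZZ} found two brake orbits, and C. Liu and D. Zhang \cite{LZ} found $n$. The authors of \cite{LZ} suspected that both convexity and symmetry are essential.

Recently R. Gao and X. Li \cite{GL1} extended the theorem of \cite{LZ} to even, real dynamically convex hypersurfaces. Without evenness they obtained $\min\{n,3\}$ brake orbits in that class, and $n$ when all chords are nondegenerate \cite{GL2}. They follow the approach of E. \c Cineli, V. Ginzburg and B. G\"urel \cite{CGG} to closed characteristics, and show that a filtered homology has rank one. This step rests on a lower bound for the index, which fails in a non-convex well, for instance for an orbit crossing a neck.

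For Hamiltonians of the form (\ref{nat}), the preprint \cite{GGP} of R. Giamb\`o, F. Giannoni and P. Piccione presents a proof of the bound $n$ by orthogonal geodesic chords. We do not use it. It does not cover general Hamiltonians satisfying (H1), and its theorem says nothing about the symmetry or the ratios of actions of the orbits.

\subsection{Some consequences and further arguments}

The following is a restatement of the bound in Theorem 1.1.

\st{Corollary 1.1}{Under (H1)--(H3), if $\Sg$ carries fewer than $n$ brake orbits, then one of them is parabolic.}

\noindent{\bf Remark 1.2.} We have not been able to exclude parabolic orbits, so this paper does not settle the even case completely. The hypothesis enters only through Lemma 2.2. That lemma is false for the orbit along the $q_1$-axis of $\frac12|p|^2+q_1^2+q_2^4$. Since \cite{LZ,GL1} allow parabolic orbits, Theorem 1.1 does not contain their results.
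\medskip

In Section 3 we introduce a space $X$ of paths with free ends and free duration, the sublevel sets $X^t$ of the action, and the groups $A(t)=H^*(X,X^t)$. The next theorem needs no evenness.

\st{Theorem 1.2}{Assume (H1) and (H2). Suppose that there are finitely many brake orbits and that none is parabolic. Then $\dim A(t)=1$ for all $t>0$.}

Cutting paths defines a product $A(T)\otimes A(t)\to A(T+t)$ of degree $-1$. It is the analogue of the product of M. Goresky and N. Hingston \cite{GH} on loop spaces. Call $t$ {\it $T$-regular} if left multiplication by some $\om\in A(T)$ is a bijection $A(t)\to A(T+t)$. The main new tool is the following descent theorem, which takes the place of the missing lower bound on indices.

\st{Theorem 1.3}{Assume (H1) and (H2), and that there are finitely many brake orbits. Let $t,T>0$. If $2t$ and $2t+T$ are $T$-regular, then so is $t$.}

We verify $T$-regularity at certain very high levels by an index computation. Theorem 1.3 then carries it down to a level below all brake orbits, where $A(t)$ is determined by the topology of $\Om$.

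Throughout we normalize $h=0$. Cohomology is singular, with coefficients in an infinite field $\F$ of characteristic two, and classes need not be homogeneous. For real $y$, $\|y\|$ is the distance to $\Z$ and $[y]$ is the integer part.

\section{Index theory for the iterations of a brake orbit}

Let $L(q,v)$ be the Legendre transform of $H$, and let $z=(p,q)$ be a brake orbit. Denote by $z^m$ the {\it chord} $q|_{[0,m\tau]}$. There are two such chords for each $m$, one from each rest point, and everything below applies to both.

The second variation of $\int\lambda L(q,\dot q/\lambda)\,dt$ at $(q,\lambda=1)$ in the direction $(\xi,\alpha)$ is the Hermitian form
$$Q(\xi,\alpha)=\int\big(L_{qq}\xi\cdot\bar\xi+2{\rm Re}\,L_{vq}\xi\cdot\bar\eta+L_{vv}\eta\cdot\bar\eta+2{\rm Re}\,\bar\alpha L_q\cdot\xi\big)\,dt,\qquad \eta=\dot\xi-\alpha\dot q .$$
Let $i(z^m)$ and $\nu(z^m)$ be its index and nullity for $\xi\in H^1([0,m\tau],\R^n)$ and constant real $\alpha$.

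We adapt R. Bott's theory \cite{Bott} to this form. For $|\theta|<2\pi$ put $\kappa=\theta/2\tau$. Integrate over one period, and restrict $Q$ to
$$E_\theta=\{(\xi,\alpha)\mid \xi(t+2\tau)=e^{\sqrt{-1}\theta}\xi(t),\ \alpha\in\C e^{\sqrt{-1}\kappa t}\}.$$
By invariance under reparametrization, $e^{\sqrt{-1}\kappa t}(\dot q,\sqrt{-1}\kappa)$ lies in the kernel. Let $i_\theta$ and $\nu_\theta$ be the index and nullity modulo this line. For $\theta\ne0$ the subspace $\{\alpha=0\}$ is a complement of the line, so these are Bott's usual numbers. In particular $i_{-\theta}=i_\theta=i_{2\pi-\theta}$ for $0<\theta<2\pi$.

For $\theta=0,\pi$ let $i^e_\theta,\nu^e_\theta$ be the index and nullity on the fields that are even in $t$, where we take $\alpha=0$ if $\theta=\pi$. Put $\Theta_m=\{\theta\in(0,\pi)\mid m\theta\in2\pi\Z\}$. Let $\epsilon_m=1$ for even $m$ and $\epsilon_m=0$ for odd $m$. Extending $\xi$ to an even $2m\tau$-periodic field and decomposing under translation by $2\tau$ gives
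\begin{equation}\label{bott}
i(z^m)=i_0^e+\sum_{\theta\in\Theta_m}i_\theta+\epsilon_m i^e_\pi,\qquad
\nu(z^m)=\nu_0^e+\sum_{\theta\in\Theta_m}\nu_\theta+\epsilon_m\nu^e_\pi .
\end{equation}
Write $i_{\theta\pm}$ for the one-sided limits, and $\tilde i_\theta=\frac12(i_{\theta+}+i_{\theta-})$.

\st{Lemma 2.1}{We have $\nu_\theta=\dim_\C\ker(\Pi_z-e^{\sqrt{-1}\theta})$. If $z$ is not parabolic and $\theta/2\pi$ is rational, then $2\tilde i_\theta=2i_\theta+\nu_\theta$. In particular
\begin{equation}\label{ineq}
i_\theta+\nu_\theta\le2\tilde i_\theta,\qquad i^e_0+\nu^e_0\le \tilde i_0,\qquad i^e_\pi+\nu^e_\pi\le\tilde i_\pi .
\end{equation}}

{\bf Proof.} Put $\zeta=(L_{vq}\xi+L_{vv}\eta,\ \xi)$. The kernel of $Q$ on $E_\theta$ is given by
$$\dot\zeta=JH''(z)\zeta+\alpha\dot z,\qquad H'(z)\cdot\zeta=0.$$
Indeed, the first equation is the Euler--Lagrange equation for $\xi$, and it makes $H'(z)\cdot\zeta$ constant. This constant vanishes by quasi-periodicity if $\theta\ne0$, and by the equation for $\alpha$ if $\theta=0$. Thus $\zeta(0)$ modulo $\dot z(0)$ identifies the reduced kernel with $\ker(\Pi_z-e^{\sqrt{-1}\theta})$.

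Identify $E_\theta$ with $E_0$ through multiplication by $e^{\sqrt{-1}\kappa t}$. The only effect on $Q$ is to replace $\dot\xi$ by $\dot\xi+\sqrt{-1}\kappa\xi$. Hence on the kernel $dQ/d\kappa$ is a nonzero multiple of the Krein form $\sqrt{-1}J\zeta\cdot\bar\zeta$, which is independent of $t$. The Krein form is nondegenerate on a semisimple eigenspace. So each of the $\nu_\theta$ zero eigenvalues of $Q$ changes sign at $\theta$, and $2\tilde i_\theta=2i_\theta+\nu_\theta$.

For $\theta=0,\pi$ the real eigenspace is symplectic, and reflection in $t$ acts on it by the anti-symplectic involution $N$. Thus $\nu^e_\theta=\nu_\theta/2$. Since $0\le i^e_\theta\le i_\theta$, (\ref{ineq}) follows. \hb

Let $\{\theta_l\}$ consist of $\pi$ and the arguments in $(0,\pi)$ of the eigenvalues of $\Pi_z$ on the unit circle. There are integers $c_l$ with $i_\theta=\sum_{\theta_l>\theta}c_l$ for $\theta\in(0,\pi)\setminus\{\theta_l\}$. Put $\Delta=\sum c_l\theta_l/2\pi$. By (\ref{bott}),
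\begin{equation}\label{mean}
i(z^m)=m\Delta+O(1),\qquad \nu(z^m)=O(1).
\end{equation}
The form $Q$ vanishes on the span of the restrictions of $\dot q$ to the $m$ half periods, each extended by zero. So $i(z^m)+\nu(z^m)\ge m$, and $\Delta\ge1$.

Fix an even $m_*$ such that $m_*\theta_l/2\pi\in\Z$ whenever $\theta_l/2\pi$ is rational. If all $\|m\theta_l/2\pi\|$ are small, put $d(m)=\sum c_ln_l$, where $n_l$ is the integer nearest to $m\theta_l/2\pi$. The next lemma is an index jump estimate in the spirit of \cite{LoZ,LZ}.

\st{Lemma 2.2}{Let $z$ be non-parabolic and $k_0\in\N$. There is $\var>0$ such that, if $m>k_0$ is a multiple of $m_*$ and $\|m\theta_l/2\pi\|<\var$ for all $l$, then
$$i(z^{m-k})+\nu(z^{m-k})\le d(m),\qquad 1\le k\le k_0.$$}

{\bf Proof.} Put
$$R(k)=\tfrac12\tilde i_0+\sum_{\theta\in\Theta_k}\tilde i_\theta+\tfrac12\epsilon_k\tilde i_\pi .$$
Define $R'(k)\le R(k)$ in the same way, keeping only those $\theta\in\Theta_k$ with $\nu_\theta>0$. Since $m_*$ divides $m$, we have $R'(m-k)=R'(k)$. By (\ref{bott}) and (\ref{ineq}),
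$$i(z^{m-k})+\nu(z^{m-k})\le R(m-k)+R'(m-k)\le R(m-k)+R(k).$$
Now $R(k)=\sum c_l\,g(k\theta_l/2\pi)$, where $g(y)=y$ on $\Z$ and $g(y)=[y]+\frac12$ elsewhere. The function $g$ is odd, is locally constant off $\Z$, and satisfies $g(y+1)=g(y)+1$. Take $\var<\frac12$ smaller than all nonzero $\|k\theta_l/2\pi\|$ with $k\le k_0$. Then $R(m-k)+R(k)=d(m)$. \hb

\section{The action functional and its sublevel sets}

From now on we assume (H1) and (H2), and that there are finitely many brake orbits $z_j$. Their actions are $a_j$, and $a_*$ is the smallest of these.

We first modify $H$ away from $\Sg$, preserving its symmetries. Replace $H$ by $\chi(|p|)H+\psi(|p|)$, where $\chi$ is a cut-off function and $\psi$ is a suitable convex function vanishing on a large ball. In this way we may assume, for $q$ near $\Om$, that $H$ is an affine function of $|p|^2$ for large $|p|$. Then $L=K-V$, where $K(q,0)=0$, $K_v(q,0)=0$, and $K_{vv}$ lies between positive multiples of $I$.

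Choose a smooth vector field $Y$ and $\delta_0\in(0,1)$ such that, near $\Om$, we have $Y\cdot V'\ge0$, and $Y\cdot V'\ge1$ where $|V|\le\delta_0$. Put $c=\delta_0/4$. As $K_q(q,0)=0$, there is $C\ge1$ with
$$|K_v\cdot v-K+K_q\cdot Y+K_v\cdot Y'v|\le (C-1)K+c .$$
For small $\delta>0$ let $M$ be the component of $\{V<\delta\}$ containing $\Om$. It is $\Om$ with an open collar attached. Put $f(s)=s+\chi_1(s)(\delta-s)^{-2}$, where $\chi_1$ increases smoothly from $0$ to $1$ on $[\delta/3,2\delta/3]$. For small $\delta$ we have $f'\ge\max\{1,2(C+2)f\}$ on $[0,\delta)$.

Replace $V$ by $f(V)$ on $M$, keeping $K$. This does not change $\Sg$ or its flow. Considering separately $V\le-\delta_0$, $-\delta_0\le V\le0$ and $V\ge0$, we get
\begin{equation}\label{Y}
Y\cdot V'\ge(C+1)V+|V|+2c .
\end{equation}
With the energy $E=L_v\cdot v-L$, this gives
\begin{equation}\label{virial}
E+L_q\cdot Y+L_v\cdot Y'v\le CL-(c+K+|V|).
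\end{equation}

Let $X$ be the space of paths $\ga\in H^1([0,\ell],M)$, $\ell\ge0$. It is topologized by $\ell$, $\ga(0)$ and $\dot\ga\in L^2(0,\infty)$, where $\dot\ga$ is extended by zero. The space $X$ is contractible. Put
$$S(\ga)=\int_0^\ell L(\ga,\dot\ga)\,dt,\qquad X^t=\{S<t\},\qquad A(t)=H^*(X,X^t),\qquad b(t)=\dim A(t).$$
Let $\sigma\ga=\bar\ga$ be the reversed path. The map $\beta\mapsto\beta*\bar\beta$ identifies $(X,X^t)$ with the fixed point set of $\sigma$ in $(X,X^{2t})$.

Deleting the paths with $\ell=0$ does not change the weak homotopy type of $X^t$ or of its fixed point set, since one can insert a short pause at both ends. The remaining paths are pairs $(x,\ell)\in\Lambda\times(0,\infty)$, where $\Lambda=H^1([0,1],M)$ and $x(s)=\ga(\ell s)$. There $S$ is the free period action functional \cite{Ab}, which has a locally Lipschitz gradient. Its critical points are the chords $z_j^m$. They have action $ma_j$, and their Hessians are the forms $Q$ of Section 2.

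\st{Lemma 3.1}{The Palais--Smale condition holds at positive levels. A negative gradient trajectory can be continued as long as $S$ stays above a positive constant.}

{\bf Proof.} Since $V$ is bounded below, there are $C_1,c_1>0$ with
$$\partial_\ell S=-\frac1\ell\int_0^\ell E\,dt\le C_1-\frac{c_1S}{\ell}.$$
So $\ell$ stays away from $0$ in both situations. By (\ref{virial}),
$$dS\,(Y(x),-\ell)\le CS-\int_0^\ell(c+K+|V|)\,dt ,$$
and the vector $(Y(x),-\ell)$ has norm $O(1+\ell+\int K\,dt)$. Hence $\ell$, $\int K$ and $\int|V|$ are bounded along a Palais--Smale sequence.

If an $H^1$-bounded sequence of paths approaches $\partial M$, then $\int V\to\infty$. This follows from H\"older continuity and the choice of $f$. So a Palais--Smale sequence stays in a compact part of $M$, and uniform convexity in $v$ gives a convergent subsequence, as in \cite{Ab}. For the same reason, a gradient trajectory of finite length cannot reach $\partial M$ while $S$ is bounded below. \hb

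\st{Lemma 3.2}{There is $D>0$ such that, for all $t\in\R$, every compact subset of $X^t$ is contractible in $X^{t+D}$. In particular $A(t+D)\to A(t)$ is zero.}

{\bf Proof.} Fix $q_*\in M\setminus\Om$ and a smooth contraction of $M$ to $q_*$ with bounded speed. Gradually append to each path the track of its end point. This raises the action by less than a constant $D$. Next append a pause at $q_*$ of common length. Since $V(q_*)>0$, a long pause lowers the action as much as we wish. Finally shorten each path from its beginning until only the pause is left. By compactness, this last step stays in $X^{t+D}$ if the pause is long enough. \hb

\st{Lemma 3.3}{For $0<t\le a_*$, the group $A(t)$ is one-dimensional and lies in degree $n+1$. For small $t$, the inclusion of the fixed point set induces an isomorphism $A(2t)\to A(t)$.}

{\bf Proof.} By Lemma 3.1, $A(t)$ does not depend on $t\in(0,a_*]$. As $S$ is convex in $\ell$, the set $X^t$ has the weak homotopy type of $\Lambda^t=\{x\mid\inf_\ell S(x,\ell)<t\}$. Put $U(x)=\int_0^1V(x)\,ds$. The infimum is $-\infty$ if $U>0$, and is comparable to $|x'|_{L^2}\sqrt{-U}$ otherwise.

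The set $\Lambda_+=\{U>0\}$ is acyclic. Indeed, a compact subset lifts to $X^{-D}$ by taking $\ell$ large, and then contracts in $X^0$, which projects to $\Lambda_+$.

Put $Z_\rho=\Lambda_+\cup\{|x'|_{L^2}<\rho\}$ with $\rho$ small. Fix $x-x(0)$ with $|x'|_{L^2}<\rho$. The points $x(0)$ for which $U\le0$ form a compact domain close to $\Om$, with boundary transverse to $Y$. By excision,
$$\tilde H_*(Z_\rho)\cong H_*(Z_\rho,\Lambda_+)\cong H_*(M,M\setminus\Om).$$
This group is $\F$ in degree $n$, and it is carried by the constant paths.

Below, $C'$ denotes a sufficiently large constant. We have $Z_\rho\subset\Lambda^{C'\rho}$. Move paths by the flow of $Y$. Then $U$ does not decrease, and by (\ref{Y}) it grows at rate at least $c$ when $U\ge-u_0$, where $u_0=c/(C+1)$. Run this flow for time $2u_0/c$, stopping as soon as $U\ge u_0$. The paths stay in $M$, and $|x'|_{L^2}$ changes by a bounded factor. So this deformation takes $\Lambda^t$ into $Z_{C't}$ inside $\Lambda^{C't}$, and moves $Z_\rho$ inside $Z_{C'\rho}$. It follows that $Z_\rho\subset\Lambda^{C'\rho}$ is a homology isomorphism for small $\rho$.

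The last assertion holds because $x\mapsto x*\bar x$ preserves $U$, doubles $|x'|_{L^2}$, and fixes the constant paths. \hb

For a chord $\ga$ of action $s$ put $C^*(\ga)=H^*(X^s\cup\{\ga\},X^s)$. Near $\ga$, minimizing on the intervals of a fine uniform partition reduces $S$ to a $C^2$ function of finitely many variables, with the same index and nullity (see \cite{Ma}). The reduction commutes with $\sigma$. By Morse theory for isolated critical points \cite{Ch}, $C^*(\ga)$ is finite-dimensional and
\begin{equation}\label{supp}
C^k(\ga)=0\quad\mbox{unless}\quad i(\ga)\le k\le i(\ga)+\nu(\ga).
\end{equation}
By Lemma 3.1, for $s>0$ and $s^+$ slightly larger than $s$,
\begin{equation}\label{morse}
H^*(X^{s^+},X^s)=\bigoplus_{S(\ga)=s}C^*(\ga).
\end{equation}
Thus $b(t)$ is finite, and it is constant on an interval $(t-\var,t]$ for every $t>0$. We write $H^*_\sigma$ for Borel cohomology, a module over $\F[u]$ with $\deg u=1$.

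\st{Lemma 3.4}{For $t>0$, restriction to the fixed point set gives an isomorphism
$$H^*_\sigma(X,X^{2t})\otimes_{\F[u]}\F(u)\cong A(t)\otimes\F(u).$$
Moreover $1\le b(t)\le b(2t)$, and $\dim C^*(\beta*\bar\beta)\equiv\dim C^*(\beta)$ mod $2$ for each chord $\beta$.}

{\bf Proof.} For small $t$ the isomorphism follows from Lemma 3.3. By the five lemma it remains to prove the corresponding statement for the pairs in (\ref{morse}), whose decomposition is equivariant. Two chords exchanged by $\sigma$ contribute only $u$-torsion. The contribution of a fixed chord is that of a pair of invariant open sets in a finite-dimensional manifold. For such a pair, Borel's localization theorem \cite{AP} says that restriction to the fixed point set is an isomorphism after inverting $u$.

By the Gysin sequence, the rank of $H^*_\sigma$ over $\F[u]$ is at most $\dim H^*$ and has the same parity. Together with Lemma 3.3 this gives the remaining assertions. \hb

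The inequality $b(t)\le b(2t)$ is the Lagrangian counterpart of \cite[Theorem C]{GL1}.

\section{The cutting product and the descent theorem}

Let $I=[0,1]$. Cutting a path at the fraction $r\in I$ of its duration gives, for $t,t'>0$, a map of pairs
$${\rm cut}:(X,X^{t+t'})\times(I,\partial I)\to(X,X^t)\times(X,X^{t'}).$$
Here we use that the action is additive and vanishes on paths of duration zero. For $y\in A(t)$ and $y'\in A(t')$, define $y\cdot y'\in A(t+t')$ as the desuspension of ${\rm cut}^*(y\times y')$.

The product has degree $-1$ and is compatible with the maps $A(s)\to A(t)$ for $s\ge t$. It is associative, since both triple products come from cutting into three pieces, with parameter in a $2$-simplex $\triangle$. With $\bar y=\sigma^*y$ we have $\overline{y\cdot y'}=\bar y'\cdot\bar y$.

The next proof uses an equivariant product together with localization. P. Seidel \cite{Sei} used such a combination for the pair-of-pants product.
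\medskip

{\bf Proof of Theorem 1.3.} Bijectivity of multiplication by $\om$ is the nonvanishing of a polynomial in $\om$. As $\F$ is infinite, a single $\om\in A(T)$ works at both $2t$ and $2t+T$. Right multiplication by $\bar\om$ is conjugate under $\sigma^*$ to left multiplication by $\om$. Hence
$$\Psi:A(2t)\to A(2t+2T),\qquad\Psi(y)=\om\cdot y\cdot\bar\om,$$
is bijective. It is induced by the map
\begin{equation}\label{three}
(X,X^{2t+2T})\times(\triangle,\partial\triangle)\to(X,X^T)^2\times(X,X^{2t})
\end{equation}
which sends $\ga=\ga_1*\ga_2*\ga_3$ to $((\ga_1,\bar\ga_3),\ga_2)$. This map is equivariant if $\sigma$ reflects $\triangle$ and exchanges the two copies of $(X,X^T)$.

The class $\om\times\om$ has an equivariant extension $\hat\om$. To see this, write $\om=\sum\lambda_i\om_i$ with $\om_i$ homogeneous and defined over $\Z/2$. Each $\om_i\times\om_i$ is extended by Steenrod's external square, and each $\om_i\times\om_j+\om_j\times\om_i$ by the transfer.

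For $y\in H^*_\sigma(X,X^{2t})$, pull $\hat\om\times y$ back by (\ref{three}) and apply the equivariant Thom isomorphism of $(\triangle,\partial\triangle)$. This gives an $\F[u]$-linear map
$$\Psi_\sigma:H^*_\sigma(X,X^{2t})\to H^*_\sigma(X,X^{2t+2T}).$$
The Gysin sequence $H^*_\sigma\stackrel{u}{\to}H^*_\sigma\to H^*\to H^*_\sigma$ is natural and commutes with products by equivariant classes. So $(\Psi_\sigma,\Psi)$ is a morphism of exact couples. The associated Bockstein spectral sequence starts with $H^*$ and ends with $(H^*_\sigma/{\rm torsion})/u$, because $H^*_\sigma$ is graded and finitely generated. Since $\Psi$ is bijective, $\Psi_\sigma$ is bijective modulo torsion and $u$. Therefore $\Psi_\sigma\otimes\F(u)$ is bijective.

The fixed point set of $X\times\triangle$ is $X\times I$. There (\ref{three}) is the map ${\rm cut}$ followed by the diagonal in the first factor. The Thom class of $\triangle$ restricts to $u$ times that of $I$. Let $\tilde\om\in A(T)\otimes\F[u]$ be the restriction of $\hat\om$ to the diagonal. Then Lemma 3.4 identifies $\Psi_\sigma\otimes\F(u)$ with left multiplication by $u^{-1}\tilde\om$,
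$$A(t)\otimes\F(u)\to A(t+T)\otimes\F(u).$$
So $b(t)=b(t+T)$, and the determinant of multiplication is a nonzero polynomial on $A(T)$. As $\F$ is infinite, it is nonzero at some point of $A(T)$. \hb

We next compute the product in the lowest local degree. The computation is analogous to that of \cite{GH} for closed geodesics with extremal index growth.

Let $\ga$ be a chord of action $s$. Choose a maximal negative subspace $E_\ga$ for its Hessian $Q$, consisting of smooth variations. Let $E_\ga'$ be its $Q$-orthogonal complement, on which $Q\ge0$. Let $D_\ga$ be a small disc around $\ga$ in $\ga+E_\ga$. It is a cycle in $(X,X^s)$ of dimension $i(\ga)$.

The map $\pi_\ga=dS|_{E_\ga}$, with values in $E_\ga^*$, is $C^1$ near $\ga$ because the variations in $E_\ga$ are smooth. The kernel of its derivative at $\ga$ is $E'_\ga$. Let $o_\ga$ be the mod $2$ generator of the top cohomology of $(E_\ga^*,E_\ga^*\setminus0)$.

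\st{Lemma 4.1}{There is a neighbourhood $O$ of $\ga$ such that $H^k(O,O\cap X^s)=0$ for $k<i(\ga)$, and one of the following holds:

(i) this group also vanishes for $k=i(\ga)$;

(ii) $\pi_\ga\ne0$ on $O\cap X^s$, and the group for $k=i(\ga)$ is generated by $\pi_\ga^*o_\ga$, which has value $1$ on $D_\ga$.}

{\bf Proof.} Take for $O$ the product of a small ball in $E_\ga$ and a much smaller ball in $E'_\ga$. On each slice parallel to $E_\ga$, the function $S$ is strictly concave, is less than $s$ near the boundary, and has an interior maximum. These maxima form the connected graph $Z=\pi_\ga^{-1}(0)$. Pushing radially away from them gives
$$H^k(O,O\cap X^s)\cong H^{k-i(\ga)}(Z,Z\cap X^s).$$
We are in case (i) if $Z\cap X^s\neq\emptyset$, and in case (ii) otherwise. \hb

\st{Lemma 4.2}{Let $\ga=\ga_1*\ga_2$, where $\ga_1,\ga_2$ are chords of actions $s_1,s_2$. Then
$$i(\ga)\le i(\ga_1)+i(\ga_2)-1 .$$
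For $y_1\in A(s_1)$ and $y_2\in A(s_2)$, the number $\langle y_1\cdot y_2,D_\ga\rangle$ equals $\langle y_1,D_{\ga_1}\rangle\langle y_2,D_{\ga_2}\rangle$ if equality holds, and is zero otherwise.}

{\bf Proof.} Let ${\rm cut}(\ga,r_0)=(\ga_1,\ga_2)$. Near $(\ga,r_0)$ in $D_\ga\times I$ consider the $C^1$ map $\varphi=(\pi_{\ga_1},\pi_{\ga_2})\circ{\rm cut}$. We claim that its derivative at $(\ga,r_0)$ is injective.

Let $(\eta,\rho)\in E_\ga\times\R$ be in its kernel, and let $(\zeta_1,\zeta_2)$ be the image of $(\eta,\rho)$ under the derivative of ${\rm cut}$. Then $\zeta_k\in E'_{\ga_k}$. Additivity of the action gives $Q(\eta)=Q(\zeta_1)+Q(\zeta_2)\ge0$. Hence $\eta=0$ and $Q(\zeta_1)=0$, so $\zeta_1$ lies in the kernel of the Hessian at $\ga_1$.

Now $\zeta_1$ is $\rho$ times a variation which prolongs $\ga_1$ along the solution. At the prolonged solution of duration $\ell$ we have $dS(\xi,\alpha)=p(\ell)\cdot\xi(1)$. At a rest point $\dot p=-V'\ne0$, so this variation is not in the kernel. Thus $\rho=0$. This proves the claim, and hence the inequality.

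Every point of $D_\ga\times I$ other than $(\ga,r_0)$ is mapped by ${\rm cut}$ into $X^{s_1}\times X\cup X\times X^{s_2}$. Indeed, $S<s_1+s_2$ on $D_\ga\setminus\{\ga\}$, and along $\ga$ the integrand $L=p\cdot\dot q$ is positive except at the rest points. So $\langle y_1\cdot y_2,D_\ga\rangle$ depends only on the restrictions of $y_1,y_2$ to the neighbourhoods given by Lemma 4.1.

The cross product of these restrictions has no component of degree less than $i(\ga_1)+i(\ga_2)$. This settles the case of strict inequality. In the case of equality $\varphi$ is a local diffeomorphism, so it has degree one mod $2$, and Lemma 4.1 gives the formula. \hb

Apply Lemma 4.2 repeatedly to $z^{2m}=z^m*\overline{z^m}$ and use (\ref{mean}). This gives
\begin{equation}\label{low}
i(z^m)\ge m\Delta+1 .
\end{equation}

\section{Proofs of Theorems 1.1 and 1.2}

Suppose now that no $z_j$ is parabolic. Let $\theta_{jl}$ and $\Delta_j$ be the data of Section 2 for $z_j$, and choose one $m_*$ that serves for all $j$. Let $\B(\var)$ be the set of $T>1/\var$ for which there are $m_j\in m_*\N$ with
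\begin{equation}
0<m_ja_j-T<\var,\qquad\|m_j\theta_{jl}/2\pi\|<\var\qquad\mbox{for all }j,l.
\end{equation}
Clearly $\B(\var)+\B(\var')\subset\B(\var+\var')$.

The set $\B(\var)$ has bounded gaps. Indeed, it contains $T'-\var/2$ whenever $T'$ is large and all the numbers $T'/(m_*a_j)$ and $T'\theta_{jl}/(2\pi a_j)$ are close enough to integers. Such $T'$ are return times of a linear flow on a torus.

For small $\var$, the integers $m_j(T)$ and $d_j(T)=d(m_j)$ are well defined and additive in $T$. Group the orbits into classes $\Gamma$ according to commensurability of their actions. For small $\var$ we have $m_ia_i=m_ja_j$ exactly when $z_i$ and $z_j$ are in the same class. Call this common value $s_\Gamma(T)$.

Let $R_\Gamma$ be the finite set of rest points of the orbits in $\Gamma$. For a rest point $e$ of $z_j$, let $\ga_e(T)$ be the chord $z_j^{m_j}$ starting at $e$. Since $m_j$ is even, $\ga_e(T+T')=\ga_e(T)*\ga_e(T')$. For $s\ge T$ let $A(T)_s$ be the image of $A(s)$ in $A(T)$.

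\st{Lemma 5.1}{There is $\var_0>0$ such that the following hold for $T\in\B(\var_0)$.

(i) The filtration $A(T)_s$ decreases to zero, and it drops only at the values $s_\Gamma(T)$. The quotient at $s_\Gamma(T)$ is identified with a space $W_\Gamma(T)$ of functions $R_\Gamma\to\F$, spanned by functions with values in $\{0,1\}$. For $y\in A(T)_{s_\Gamma(T)}$ we write $y_\Gamma$ for the corresponding function.

(ii) Let $T\in\B(\var)$ and $T'\in\B(\var')$ with $\var+\var'\le\var_0$. If $y\in A(T)_{s_\Gamma(T)}$ and $y'\in A(T')_{s_\Gamma(T')}$, then $(y\cdot y')_\Gamma=y_\Gamma y'_\Gamma$.}

{\bf Proof.} Consider the chords $z_j^m$ with action in $[T-D,T+D]$. For these $|m-m_j|$ is bounded. If $\var_0$ is small, then Lemma 2.2, (\ref{supp}), (\ref{low}) and $\Delta_j\ge1$ show that $C^*(z_j^m)$ lies in degrees
\begin{equation}\label{gap}
\le d_j\ \mbox{ if }m<m_j,\qquad\ge d_j+1\ \mbox{ if }m=m_j,\qquad\ge d_j+2\ \mbox{ if }m>m_j .
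\end{equation}
By (\ref{mean}), these degrees are within a constant $C_2$ of $d_j$. Also $d_j=T\Delta_j/a_j+O(\var_0)$ and $T>1/\var_0$. So for small $\var_0$, any two of the $d_j$ are either equal or more than $2C_2+2$ apart.

Suppose $A^k(T)\ne0$. By Lemma 3.2 and the exact sequences of triples, both $H^k(X^{T+D},X^T)$ and $H^{k-1}(X^T,X^{T-D})$ are nonzero. By (\ref{gap}), $k=d_j+1$ for some $j$.

Fix a degree $k$ of the form $d_j+1$. For $T\le s\le T+D$ we have $H^{k-1}(X^s,X^T)=0$, so $A^k(s)\to A^k(T)$ is injective. Thus in degree $k$ the quotient of the filtration at $s$ embeds in $\bigoplus_{S(\ga)=s}C^k(\ga)$. By (\ref{gap}), only chords $\ga_e(T)$ of index exactly $d_j+1$ contribute. By Lemma 4.1, the component at such a chord is detected by its disc.

Given $y\in A(T)_{s_\Gamma}$, take its unique lift to $A(s_\Gamma)$ having components only in the degrees $d_j+1$. For a rest point $e$ of $z_j$, let $y_\Gamma(e)$ be the value of the lift on $D_{\ga_e(T)}$ if $i(\ga_e(T))=d_j+1$, and let it be $0$ otherwise. The whole construction is defined over $\Z/2$, and $A(T)_{T+D}=0$. This proves (i).

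For (ii), put $\iota(T)=i(\ga_e(T))-d_j(T)-1\ge0$. Lemma 4.2 gives $\iota(T+T')\le\iota(T)+\iota(T')$. If $\iota(T)=\iota(T')=0$, then equality holds and the product formula of that lemma applies. Otherwise $y_\Gamma(e)y'_\Gamma(e)=0$. In that case either $\iota(T+T')>0$ or the inequality is strict, and in both cases $(y\cdot y')_\Gamma(e)=0$. \hb

Call the family $W(T)=(W_\Gamma(T))_\Gamma$ the {\it type} of $T$. Its total dimension is $b(T)$. There are only finitely many possible types. So there is $\var_1\le\var_0$ such that each type occurring in $\B(\var_1)$ occurs in every $\B(\var)$. Let $r$ be the maximum of $b$ on $\B(\var_1)$.

\st{Lemma 5.2}{There is $\var_2\in(0,\var_1)$ with the following property. For each $T\in\B(\var_2)$ with $b(T)=r$, some $t_0\in(0,a_*)$ is $T$-regular.}

{\bf Proof.} It suffices to treat one type $W$ of dimension $r$. Fix $T_0\in\B(\var_1/2)$ of type $W$, and fix $k$ with $t_0=2^{-k}T_0<a_*$. Let $T\in\B(\var_2)$ have type $W$. Here $\var_2$ is so small that $2^{k+2}\var_2$ is less than $\var_1$ and less than the distance from each $s_\Gamma(T_0)$ to any other critical value. Put $T_m=T_0+mT$. Then $T_m\in\B(\var_1)$ for $0\le m\le2^k$.

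\medskip\noindent{\bf Claim 5.1.} {\it $T_m$ is $T$-regular for $0\le m<2^k$.}\medskip

Suppose $W(T_m)=W$. By Lemma 5.1, $W_\Gamma(T_{m+1})$ contains all products of two elements of $W_\Gamma$. As $W_\Gamma$ is spanned by idempotents, $W_\Gamma(T_{m+1})$ contains $W_\Gamma$. By maximality of $r$ we get $W(T_{m+1})=W$. So all $T_m$ have type $W$, and each $W_\Gamma$ is closed under multiplication.

Being an algebra of functions on a finite set, $W_\Gamma$ has a unit. Choose $\om^\Gamma\in A(T)_{s_\Gamma(T)}$ whose function is this unit, and put $\om=\sum\lambda_\Gamma\om^\Gamma$.

By the choice of $\var_2$, the values $s_\Gamma(T_m)$ are ordered in the same way for all $m$. Also, no value $s_{\Gamma'}(T_{m+1})$ lies in $[s_\Gamma(T_m)+T,\ s_\Gamma(T_{m+1}))$. Hence multiplication by any element of $A(T)$ maps $A(T_m)_{s_\Gamma(T_m)}$ into $A(T_{m+1})_{s_\Gamma(T_{m+1})}$, and induces an endomorphism of $W_\Gamma$. For $\om^\Gamma$ this endomorphism is the identity.

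So the determinant of $\om$ on $W_\Gamma$ is a polynomial in the $\lambda$'s which is monic in $\lambda_\Gamma$. As $\F$ is infinite, we can make all these determinants nonzero. Then $\om$ gives a bijection $A(T_m)\to A(T_{m+1})$. This proves Claim 5.1.

Claim 5.1 is the case $i=k$ of the statement
$$2^it_0+mT\ \mbox{ is $T$-regular for all }\ 0\le m<2^i .$$
By Theorem 1.3, this statement for $i+1$ implies it for $i$. For $i=0$ it says that $t_0$ is $T$-regular. \hb

{\bf Proof of Theorem 1.2.} We use doubling as in \cite{CGG,GL1}. Let $t>0$. The function $b$ is constant on an interval ending at $t$. By Lemma 3.4, there are therefore arbitrarily long intervals on which $b\ge b(t)$. As $\B(\var_2)$ has bounded gaps, there is $T\in\B(\var_2)$ with
\begin{equation}\label{long}
b\ge b(t)\quad\mbox{on }[T,T+a_*].
\end{equation}
If $b(T)=r$, then Lemmas 5.2 and 3.3 give
$$b(t)\le b(T+t_0)=b(t_0)=1 .$$
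First choose $t$ with $b(t)=r$. Then (\ref{long}) forces $b(T)=r$, so $r=1$. Since $b\ge1$, we now have $b(T)=r$ for every $T\in\B(\var_2)$. So the same argument gives $b(t)=1$ for every $t>0$. \hb

{\bf Proof of Theorem 1.1.} We may assume that $\tilde{\mathcal J}_b(\Sg)$ is finite. By Theorem 1.2, $A(t)$ lies in a single degree $\mu(t)$. Take $T\in\B(\var_2)$ and $t_0$ as in Lemma 5.2. The product has degree $-1$, and $\mu(t_0)=n+1$ by Lemma 3.3. Hence
\begin{equation}\label{jump}
\mu(T+t_0)=\mu(T)+n .
\end{equation}
The remaining count is that of \cite{GL1}. Call a chord $\ga$ {\it visible} if $C^*(\ga)\ne0$.

\medskip\noindent{\bf Claim 5.2.} {\it If $\ga$ is visible and has action $s$, then $\pm\ga$ are the only visible chords of action $s$. Moreover $\dim C^*(\ga)=1$ and $\mu(s^+)=\mu(s)+1$.}\medskip

Consider the exact sequence
$$\cdots\to A^k(s^+)\to A^k(s)\to\bigoplus_{S(\ga')=s}C^k(\ga')\to A^{k+1}(s^+)\to\cdots .$$
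By Theorem 1.2, the direct sum has total dimension at most two. By (H3), the map $\ga'\mapsto-\ga'$ preserves $S$ and the graded groups $C^*(\ga')$. It fixes no chord, since $V'(0)=0$ implies $0\notin\partial\Om$. So the sum is $C^*(\ga)\oplus C^*(-\ga)$, it has dimension two, and it lies in one degree $k$. Exactness gives $\mu(s)=k$ and $\mu(s^+)=k+1$.

\medskip\noindent{\bf Claim 5.3.} {\it A brake orbit with a visible chord is symmetric.}\medskip

Let $z^m$ be visible, so that $\dim C^*(z^m)=1$. If $m$ is even, then $z^{m/2}$ is visible by the parity statement in Lemma 3.4. So $z$ has a visible chord $\beta$ consisting of an odd number of half periods. Its end points differ, so $\bar\beta\ne\beta$. As $\bar\beta$ is visible and has the same action, Claim 5.2 gives $\bar\beta=-\beta$. Thus $z(\R)=-z(\R)$.
\medskip

By (\ref{morse}), $\mu$ changes only at the actions of visible chords. By (\ref{jump}) and Claim 5.2, exactly $n$ such actions lie in $[T,T+t_0)$. Since $t_0<a_*$, each of them is some $s_\Gamma(T)$. So they belong to $n$ brake orbits from $n$ different commensurability classes. These orbits are geometrically distinct, their actions have pairwise irrational ratios, and they are symmetric by Claim 5.3. \hb

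\end{document}
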